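\documentclass[11pt, a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cre}{\mathsf{cr}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\lk}{\rightsquigarrow}

\title{A Short Proof of the $\frac{21}{16}$-Approximation for 2-Vertex-Connectivity\\ via Triangle-Free 2-Edge-Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The 2-Vertex-Connected Spanning Subgraph problem (2-VCSS) asks for a 2-vertex-connected spanning subgraph of a given graph with as few edges as possible.
Jabal Ameli, Kobayashi, and Noguchi obtained a $(\frac{21}{16}+\varepsilon)$-approximation by computing a cycle-restricted 2-edge-cover, removing its small components, and passing the result to the $\frac43$-approximation algorithm of Bosch-Calvo, Grandoni, and Jabal Ameli.
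We give a short proof of their theorem, which also allows $\varepsilon=0$.
It needs no cycle-restricted covers, and from the $\frac43$-approximation it quotes only the reduction to structured graphs.
The key idea is to keep the troublesome cycles in the initial solution: the 6-cycles pay for themselves through a second lower bound, and the 4-cycles are picked up while bridges are covered.
\end{abstract}

\section{Introduction}

A network that has to keep working after a node fails needs redundant links, and one would like to install few of them.
A graph is \emph{2-vertex-connected} (2VC) if it has at least three vertices and deleting any one vertex leaves it connected.
The 2-Vertex-Connected Spanning Subgraph problem (2-VCSS) takes a 2VC graph $G=(V,E)$ and asks for a smallest $S\subseteq E$ such that $(V,S)$ is 2VC.

The problem is APX-hard~\cite{CL}.
Its approximation ratio was brought down to $5/3$ by Khuller and Vishkin~\cite{KV}, to $3/2$ by Garg, Vempala, and Singla~\cite{GVS} (see also~\cite{CT}), to $10/7$ by Heeger and Vygen~\cite{HV}, and to $4/3$ by Bosch-Calvo, Grandoni, and Jabal Ameli~\cite{BGJ}.
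Kobayashi and Noguchi~\cite{KN2026} then obtained $\frac{95}{72}+\varepsilon$, and Jabal Ameli, Kobayashi, and Noguchi~\cite{JKN} obtained $\frac{21}{16}+\varepsilon$.
A recent preprint of Jabal Ameli~\cite{Ame} reaches $\frac{13}{10}+\varepsilon$, and $\frac97+\varepsilon$ in combination with a result of Noguchi and Terao~\cite{NT}.
Our contribution is a simpler proof of the main theorem of~\cite{JKN}, in a form that includes $\varepsilon=0$.

\begin{theorem}\label{thm:main}
For every fixed $\varepsilon\ge 0$, 2-VCSS can be approximated within a factor of $\frac{21}{16}+\varepsilon$ in polynomial time.
\end{theorem}

Like its recent predecessors, our algorithm starts from a \emph{2-edge-cover}, that is, a spanning subgraph of minimum degree at least two.
It modifies the cover until it is 2VC, paying for new edges with credits.
Apart from textbook facts, we quote two results: the computation of triangle-free 2-edge-covers (Lemma~\ref{lem:trifree}) and the reduction to structured graphs (Lemma~\ref{lem:red}).
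Everything else is proved here.

\paragraph*{Technical Challenges and Key Ideas}
The proof in~\cite{JKN} has three stages.
First, certain 4-cycles and 6-cycles are excluded from the initial cover, through contractions, gadgets, and an extension of the triangle-free 2-matching PTAS to multigraphs.
Second, the other short cycles are removed in four separate lemmas.
Third, the cover is made 2VC by the procedure of~\cite{BGJ}, whose analysis is the main technical part of that paper.
We drop the exclusions of the first stage and shorten the other two stages, as follows.

\begin{enumerate}
\item An excluded 6-cycle lacks only $\frac18$ of a credit, and $b$ disjoint ones force every solution to have at least $|V|+b$ edges.
We therefore start from an ordinary triangle-free 2-edge-cover $S$ and return fewer than
\[
\tfrac{19}{16}\,|S|+\tfrac{2}{16}\,(|V|+b)
\]
edges. When $S$ is minimum, this is a weighted sum of two lower bounds on the optimum.

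\item We treat 4-, 5-, and 6-cycles by one path-growing operation.
If it is blocked at every 6-cycle, then the blocking edges form a digraph of out-degree two, and a directed cycle gives a cheap merge.
This replaces the analysis of cycle-edge chains in~\cite{JKN}.

\item The excluded 4-cycles cause trouble only when all their neighbors lie in one component.
We leave such cycles in place.
They carry too little credit for the procedure of~\cite{BGJ} to be quoted, so we give a direct argument for the last stage.
In it, bridges are covered by adding one of five explicit cycles, all paid for by the same count.
\end{enumerate}

\noindent
No canonical form has to be maintained: the modification steps apply to any 2-edge-cover.

\paragraph*{Related Work}
Structured graphs and triangle-free 2-edge-covers were first used for the edge-connectivity version of the problem, in~\cite{GGA} and~\cite{KN2023} respectively.
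Our framework comes from~\cite{BGJ}.
This includes the credits for components, blocks, and bridges, the shortcutting of short cycles and their concatenation into paths, the postponement of pendant 4-cycles, and the covering of bridges by paths through other components.
From~\cite{JKN} we take the credit of $\frac5{16}$ per edge, the inclusion of 6-cycles in such concatenations, and the description of the 6-cycles that cannot be shortcut.
Combining several lower bounds is a familiar device in this area; see, e.g.,~\cite{HV}.

The algorithm of~\cite{Ame} also avoids cycle-restricted covers, but it does so by extending the preprocessing.
It maintains a strongly canonical cover with a persistent component, and covers bridges with only $\frac15$ of a credit each.
The count in our Subsection~\ref{sec:bridge}, in which each traversed part and each deleted bridge pays for one new edge, has a close counterpart in the chain sequences of~\cite{Ame}.

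\section{Preliminaries}

All graphs are simple, since parallel edges are of no use in 2-VCSS.
We write $\opt(G)$ for the optimal value, and regard $S\subseteq E$ as the graph $(V,S)$.
For $W\subseteq V$, let $N(W)$ be the set of vertices outside $W$ that are adjacent in $G$ to a vertex of $W$.
For a cycle $C$, we abbreviate $N(V(C))$ to $N(C)$.

A \emph{block} of a graph is a maximal 2VC subgraph, and a \emph{bridge} is an edge that lies on no cycle.
Each edge that is not a bridge lies in exactly one block.
A component that is not 2VC is \emph{complex}, and a block containing exactly one cut vertex is a \emph{leaf-block}.
In a 2-edge-cover, each complex component has at least two leaf-blocks.
We use two standard facts:
\begin{enumerate}[label=(B\arabic*)]
\item If both ends of a path lie in a block, then so does the whole path.
\item A block stays 2VC when a chord of one of its cycles is deleted.
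\end{enumerate}

\subsection{Triangle-Free 2-Edge-Cover}

A 2-edge-cover is \emph{triangle-free} if each of its components has at least four vertices.
When $|V|\ge4$, every feasible solution has this property, so a minimum triangle-free 2-edge-cover has at most $\opt(G)$ edges.

\begin{lemma}[Kobayashi and Noguchi~\cite{KN2023}]\label{lem:trifree}
Fix $\varepsilon\ge0$. In a 2VC graph with at least four vertices, a triangle-free 2-edge-cover whose size is at most $1+\varepsilon$ times the minimum can be computed in polynomial time.
\end{lemma}

The case $\varepsilon=0$ rests on Hartvigsen's algorithm for triangle-free 2-matchings~\cite{Hart}.
For $\varepsilon>0$, the simple PTAS of~\cite{BGA,KN2025} suffices; see~\cite[Proposition~10]{KN2023}.

\subsection{Structured Graph}

\begin{definition}[structured graph~\cite{BGJ}]
A 2VC graph $G$ is \emph{structured} if the following hold:
\begin{itemize}
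\item whenever $G-\{u,v\}$ is disconnected, $uv$ is not an edge, and $G-\{u,v\}$ has exactly two components, one of which is a single vertex;
\item no 5-cycle contains two vertices that have degree two in $G$.
\end{itemize}
\end{definition}

\begin{lemma}[{Bosch-Calvo, Grandoni, and Jabal Ameli~\cite[Lemma 2.8]{BGJ}}]\label{lem:red}
Fix $1<\alpha\le\frac32$. Suppose that a solution with at most $\max\{\opt(G),\alpha\cdot\opt(G)-2\}$ edges can be computed in polynomial time for every structured graph $G$. Then 2-VCSS has a polynomial-time $\alpha$-approximation algorithm.
\end{lemma}

Graphs with at most ten vertices can be solved by enumeration, and we may assume $\varepsilon\le\frac3{16}$.
Hence Theorem~\ref{thm:main} is a consequence of the next lemma.

\begin{lemma}\label{lem:main}
Fix $\varepsilon\ge0$. For a structured graph $G$ with at least $11$ vertices, a solution with at most $(\frac{21}{16}+\varepsilon)\opt(G)-2$ edges can be computed in polynomial time.
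\end{lemma}

From now on, $G=(V,E)$ is structured and $|V|\ge11$. Then
\begin{equation}\label{eq:three}
|N(W)|\ge3\qquad\text{for every $W\subseteq V$ with $2\le|W|\le|V|-4$.}
\end{equation}
Otherwise, $N(W)$ would be a cut of size at most two with at least two vertices on each side.

\section{Construction of an Initial Solution}

In Subsection~\ref{sec:clean} we tidy up a triangle-free 2-edge-cover by local exchanges.
In Subsection~\ref{sec:cross} we determine which short cycles can be opened into paths, and derive a lower bound from those that cannot.

\subsection{Cleaning the 2-Edge-Cover}\label{sec:clean}

The following exchanges are those used for canonical covers in~\cite{GGA,BGJ,JKN}.
We need the resulting properties only to bound the initial cost.

\begin{lemma}\label{lem:clean}
A triangle-free 2-edge-cover can be turned in polynomial time, without increasing its size, into a 2-edge-cover $S$ in which
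\begin{enumerate}[label=\textup{(\alph*)}]
\item each 2VC component with at most five vertices is a 4- or 5-cycle, and
\item each block has at least four vertices, and each leaf-block has at least five.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the current cover. We use two operations.
Neither disconnects a component, so $S$ stays triangle-free.
The first operation deletes an edge that lies on a cycle of $S$ and whose ends both have degree at least three in $S$.

Suppose that there is no such edge.
Then no cycle of $S$ has a chord in $S$, so each block with at most five vertices is a cycle or a $K_{2,3}$.
Moreover, a triangle contains at most one cut vertex, and is therefore a leaf-block.
Thus, if (a) or (b) fails, some block $B$ is either a $K_{2,3}$ component, or a leaf-block that is a 3- or 4-cycle.
Let $w\in V(B)$ have degree at least three in $S$, and let $W$ be the set of its neighbors in $B$.
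Since $|V(B)\setminus W|\le2$, \eqref{eq:three} gives an edge $ux\in E\setminus S$ with $u\in W$ and $x\notin V(B)$.
The second operation replaces $uw$ by $ux$.
If $x$ lies in another component, then two components merge.
Otherwise $B$ is a cycle, and $B-uw$, the edge $ux$, and an $x$-$w$ path of $S$ form a new cycle.
So $B$ and at least one other block or bridge give way to a single block.

Each operation lexicographically decreases the triple consisting of $|S|$, the number of components, and the total number of blocks and bridges.
Hence the process ends in polynomial time.
\end{proof}

\subsection{Crossings and a Second Lower Bound}\label{sec:cross}

The next notions rephrase the shortcut pairs of~\cite{BGJ,JKN}.

\begin{definition}[crossing]
Let $C$ be a cycle of $G$ of length 4, 5, or 6.
A \emph{gate} of $C$ is a vertex of $C$ with a neighbor outside $C$.
A \emph{shortcut path} of $C$ is a Hamiltonian path of $G[V(C)]$ whose first and last edges are in $E(C)$.
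A \emph{crossing} of $C$ is a path $(x,v_1,\dots,v_t,y)$ in $G$ such that $(v_1,\dots,v_t)$ is a shortcut path of $C$; thus its \emph{ends} $x$ and $y$ are distinct vertices of $N(C)$.
A 6-cycle with no crossing is \emph{rigid}.
\end{definition}

Two consecutive vertices of $C$ are always joined by a shortcut path, and all crossings of $C$ can be listed in polynomial time.
The following lemma is a variant of~\cite[Lemma~3.4 and Corollary~3.5]{BGJ}.

\begin{lemma}\label{lem:45}
Let $C$ be a 4- or 5-cycle of $G$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each gate of $C$ is joined to another gate by a shortcut path.
\item For each partition of $N(C)$ into two nonempty sets, some crossing has one end in each set. In particular, each vertex of $N(C)$ is an end of a crossing.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at least three gates, as otherwise the set of non-gates would violate~\eqref{eq:three}.
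Let $A$ be the graph on the gates in which two gates are adjacent if a shortcut path joins them.
We claim that $A$ is connected.
This is clear if the gates are consecutive on $C$.
Otherwise, $C=(u_1,\dots,u_5)$ and the gates are $u_1,u_3,u_4$.
As $G$ is structured, we may assume by symmetry that $u_2$ has degree at least three, so it is adjacent to $u_4$ or $u_5$.
Then $(u_1,u_5,u_4,u_2,u_3)$ or $(u_1,u_5,u_2,u_3,u_4)$ is a shortcut path.
This proves the claim, and hence (a).

If (b) fails, then for any two gates adjacent in $A$, all their neighbors outside $C$ lie in the same set of the partition.
Since $A$ is connected, all of $N(C)$ lies in one set, a contradiction.
For the last statement, separate the given vertex from the rest of $N(C)$.
\end{proof}

\begin{lemma}\label{lem:rigid}
If $G$ has $b$ vertex-disjoint rigid 6-cycles, then $\opt(G)\ge|V|+b$.
\end{lemma}

\begin{proof}
Let $C=(u_1,\dots,u_6)$ be rigid. We first determine its structure, arguing as in~\cite{JKN}.
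No two vertices cover all edges leaving $V(C)$, since the remaining vertices of $C$ would violate~\eqref{eq:three}.
By K\H{o}nig's theorem, three of these edges form a matching.
As $C$ is rigid, no two of them meet consecutive vertices of $C$, so we may write them as $u_1x_1,u_3x_3,u_5x_5$.
If $u_2$ had a neighbor outside $C$, it would differ from $x_1$ or from $x_3$, and we would obtain a crossing.
If $u_2u_4\in E$, then $(x_1,u_1,u_6,u_5,u_4,u_2,u_3,x_3)$ would be a crossing.
By symmetry, all neighbors of $u_2$, $u_4$, and $u_6$ lie in $\{u_1,u_3,u_5\}$.

Therefore an optimal solution has at least six edges inside $V(C)$.
It also has at least two edges leaving $V(C)$, so its degrees on $V(C)$ sum to at least $14=2|V(C)|+2$.
Summing all degrees gives $2\,\opt(G)\ge2|V|+2b$.
\end{proof}

\section{Credit-Based Argument}

Let $S$ be any 2-edge-cover.
A component of $S$ is \emph{small} if it is a 4-cycle, a 5-cycle, or a non-rigid 6-cycle.
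All other components, including rigid 6-cycles, are \emph{large}.
We set $\cost(S)=|S|+\cre(S)$, where $\cre(S)$ is the total of the following credits:
\begin{itemize}
\item $\frac5{16}$ for each edge of a small component;
\item $1$ for each large component, and $1$ for each block of a large component;
\item $\frac14$ for each bridge.
\end{itemize}

\begin{lemma}\label{lem:initial}
If $S$ is as in Lemma~\ref{lem:clean} and $b$ of its components are rigid 6-cycles, then
\[
\cost(S)\le\tfrac{19}{16}|S|+\tfrac2{16}(|V|+b).
\]
\end{lemma}

\begin{proof}
It suffices to show that a component with $n$ vertices and $m$ edges holds at most $(3m+2n)/16$ credits, with an extra allowance of $\frac2{16}$ if it is a rigid 6-cycle.
This holds with equality for small components and for rigid 6-cycles.
Any other 2VC component holds two credits and has $n\ge6$ and $m\ge7$, so $3m+2n\ge33$.

Consider a complex component with $r$ bridges and with blocks of $n_1,\dots,n_s$ vertices.
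Then $m\ge r+\sum_i n_i$ and $n=1+r+\sum_i(n_i-1)$.
Each $n_i$ is at least four, and two of them are at least five. Hence
\[
3m+2n\ \ge\ 2+5r+\sum_{i=1}^s(5n_i-2)\ \ge\ 12+5r+18s\ \ge\ 16\Big(1+s+\frac r4\Big),
\]
where the last step uses $s\ge2$.
\end{proof}

A 2-edge-cover $S'$ is an \emph{improvement} of $S$ if $\cost(S')\le\cost(S)$ and $S'$ has either fewer components than $S$, or equally many components and a smaller total number of blocks and bridges.
A small component $C$ is \emph{pendant} if it is a 4- or 5-cycle and $N(C)$ lies in a single component of $S$.
The next two lemmas are proved in Sections~\ref{sec:small} and~\ref{sec:merge}.

\begin{lemma}\label{lem:small}
If a 2-edge-cover $S$ has a small component that is not pendant, then an improvement of $S$ can be found in polynomial time.
\end{lemma}

\begin{lemma}\label{lem:merge}
If a 2-edge-cover $S$ is not 2VC and all its small components are pendant, then an improvement of $S$ can be found in polynomial time.
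\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By Lemmas~\ref{lem:trifree} and~\ref{lem:clean}, we compute a cover $S_0$ to which Lemma~\ref{lem:initial} applies, with $|S_0|\le(1+\frac{16}{19}\varepsilon)\opt(G)$.
Starting from $S_0$, we apply Lemmas~\ref{lem:small} and~\ref{lem:merge} as long as possible.
After $O(|V|^2)$ improvements we reach a 2VC spanning subgraph $S$, for which $\cre(S)=2$.
Lemmas~\ref{lem:initial} and~\ref{lem:rigid} give
\[
|S|+2=\cost(S)\le\cost(S_0)\le\tfrac{19}{16}|S_0|+\tfrac2{16}\opt(G)\le\big(\tfrac{21}{16}+\varepsilon\big)\opt(G).\qedhere
\]
\end{proof}

\section{Removing Non-Pendant Small Components (Proof of Lemma~\ref{lem:small})}\label{sec:small}

Suppose first that the ends of a crossing of a small component $C$ are joined by an edge $e$ of another small component.
Replacing $E(C)\cup\{e\}$ by the crossing merges the two components into one cycle and leaves $|S|$ unchanged.
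Their credit drops from at least $\frac52$ to $2$, so this is an improvement.
We may therefore assume that
\begin{equation}\label{eq:noinsert}
\text{no edge of a small component joins the ends of a crossing of another one.}
\end{equation}

\subsection{Threads}

We string small components together along a walk whose ends may fall back onto the walk itself.

\begin{definition}[thread]
A \emph{thread} is a walk $(x,v_1,\dots,v_t,y)$ in $G$, with \emph{ends} $x,y$ and \emph{inner vertices} $v_1,\dots,v_t$, such that:
\begin{enumerate}[label=P\arabic*.]
\item The inner vertices are distinct, and they are the vertices of one or more small components.
\item The edges $v_1v_2$ and $v_{t-1}v_t$ are in $S$.
\item The end $x$ is not among the first six inner vertices, and $y$ is not among the last six.
\item If $t\le5$, then $x$ and $y$ lie in different components of $S$.
\end{enumerate}
\end{definition}

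Suppose that $y$ lies in a small component $C'$ that contains no inner vertex, and that $C'$ has a crossing $(v_t,w_1,\dots,w_\ell,y')$.
Then we can \emph{extend} the thread to
\[
(x,v_1,\dots,v_t,w_1,\dots,w_\ell,y').
\]
This is again a thread; only P3 needs checking.
For $y'$, it holds because $\ell\ge4$, $y'\notin V(C')\cup\{v_t\}$, and $y'\ne v_{t-1}$ by P2 and~\eqref{eq:noinsert}.
For $x$, nothing changes if $t\ge6$, and otherwise $x\notin V(C')$ by P4.
Extension at $x$ is symmetric.
A thread is \emph{maximal} if it cannot be extended at either end.

\subsection{Blocked 6-Cycles}

Call a small 6-cycle \emph{blocked} if one of its crossings is a maximal thread whose ends lie in two different small 6-cycles.
In this subsection, we suppose that small 6-cycles exist and that all of them are blocked.

For each small 6-cycle $C$, fix such a crossing $P_C$, and orient its first and last edges away from $C$.
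No vertex is both the head of an arc and the tail of an arc.
Indeed, let $uv$ be an arc from $C$ to $C'$, and suppose that $P_{C'}=(x',v,\dots,y')$.
Either $y'=u$, or replacing $x'$ by $u$ yields a crossing of $C'$.
In both cases $u$ is an end of a crossing of $C'$, contrary to the maximality of $P_C$.

The arcs define a digraph on the small 6-cycles in which each node has two distinct out-neighbors.
The last node of a maximal directed path has both its out-neighbors on that path, so there is a directed cycle of length $r\ge3$.
Add its $r$ edges to $S$.
They enter and leave each of the $r$ components at different vertices, so these components merge into one 2VC component.
The cost changes by $r+2-\frac{15}8r<0$, and we have an improvement.

\subsection{Inserting a Maximal Thread}

In the remaining case, we choose an initial thread as follows.
If small 6-cycles exist, take any crossing of one that is not blocked.
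If not, take a non-pendant small component and, by Lemma~\ref{lem:45}(b), a crossing of it whose ends lie in different components.
Extend the initial thread to a maximal thread $P=(x,v_1,\dots,v_t,y)$.
Let $S'$ be obtained from $S$ by replacing the $t$ edges of the small components on $\{v_1,\dots,v_t\}$ by the edges of $P$.
Then $S'$ is a 2-edge-cover with fewer components, and $|S'|\le|S|+1$.

Let $j\in\{0,1,2\}$ count the ends of $P$ that are also inner vertices.
Let $k\le2-j$ count the small components that contain an end but no inner vertex.
By Lemma~\ref{lem:45}(b) and the maximality of $P$, these $k$ components are 6-cycles.
We raise the credit of each from $\frac{15}8$ to $2$ and treat it as large.
The replaced components release $\frac5{16}t$ credits.
Let $\Delta$ be the rest of the change in cost, which comes from the extra edge and from the credits of large components, blocks, and bridges.
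We have to show that
\begin{equation}\label{eq:goal}
\Delta+\frac k8\le\frac{5t}{16}.
\end{equation}

\begin{claim}\label{clm:delta}
If $j\le1$, then $\Delta\le(t+1+j)/4$.
\end{claim}

\begin{proof}
If $j=1$, then by P3 we attach one new block and at most $t-6$ new bridges to an existing component.
Hence $\Delta\le1+1+(t-6)/4=(t+2)/4$.

Let $j=0$.
If $x$ and $y$ lie in different components, then these are joined by $t+1$ bridges, and $\Delta=1-1+(t+1)/4$.
Otherwise $t\ge6$ by P4, and all edges of $P$ lie in one block of $S'$.
Thus $\Delta\le2$, which suffices for $t\ge7$.
If $t=6$, then $P$ is the initial crossing, so $x\ne y$.
By (B1), the block containing $P$ then absorbs a block or bridge of $S$, and $\Delta\le\frac74$.
\end{proof}

For $j\le1$, Claim~\ref{clm:delta} reduces~\eqref{eq:goal} to $t\ge4+4j+2k$.
The right-hand side is at most $10$, so let $t\le9$.
If we started from a 6-cycle, then no extension took place.
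Hence $t=6$ and $j=0$, and $k\le1$ because that 6-cycle is not blocked.
If we started from a 4- or 5-cycle, then $k=0$, and $j=1$ is possible only after an extension, when $t\ge8$.
So the inequality holds in both cases.

Finally, let $j=2$, so that $k=0$.
Here $t\ge10$: the initial thread has $j=0$, and by P4 a single extension of a thread with $t\le5$ gives $j\le1$.
By P3, we have $x=v_p$ and $y=v_q$ with $p\ge7$ and $q\le t-6$.
If $q<p$, then $P$ forms a 2VC component, and $\Delta\le3\le\frac5{16}t$.
If $q\ge p$, then $t\ge13$, and $P$ forms a component with two blocks and at most $t-13$ bridges.
Then $\Delta\le4+(t-13)/4\le\frac5{16}t$.
This proves~\eqref{eq:goal} and completes the proof of Lemma~\ref{lem:small}.\qed

\section{Merging Blocks and Bridges (Proof of Lemma~\ref{lem:merge})}\label{sec:merge}

Now all small components are pendant.
The component adjacent to a small one is large, since otherwise the two would make up all of $G$, whereas $|V|\ge11$.

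\subsection{Covers without Bridges}

Suppose that $S$ has no bridge.
If $S$ has a small component, replace it by one of its crossings.
This adds one edge and releases at least $\frac54$ credits.
The ends of the crossing are joined by a path in a large component, so the block containing the crossing absorbs an old block and takes over its credit.
Hence we have an improvement.

Suppose next that all components are large.
Since $S$ is not 2VC, it has at least two blocks.
Since $G$ is 2VC, we can find a cycle $\Gamma$ of $G$ that contains edges from two different blocks of $S$.
Deleting the $k\ge1$ edges of $E(\Gamma)\setminus S$ splits $\Gamma$ into $k$ paths, possibly single vertices, which we call segments.

If two segments lie in the same component of $S$, take a shortest path $R$ of $S$ that joins two different segments.
It meets $\Gamma$ only in its ends, and these divide $\Gamma$ into two arcs, each with an edge outside $S$.
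One of the arcs has an edge in a block other than that of the first edge of $R$.
Replace $\Gamma$ by the union of this arc and $R$.
The new cycle still has edges from two blocks, and $k$ has decreased.

Eventually the $k$ segments lie in $k$ different components.
Adding $\Gamma$ to $S$ then costs $k$ edges and releases $k-1$ component credits and at least one block credit.
This is an improvement.

\subsection{Covers with a Bridge}\label{sec:bridge}

Take a path of $S$ with as many bridges as possible.
It can be found from a longest path in the forest obtained by contracting all non-bridge edges.
We may assume that it begins with a bridge $zq_1$ and, since $q_1$ has degree at least two, that it continues beyond $q_1$.
Let $C$ be the component of $S$ containing it.
Let $Z$ and $T$ be the vertex sets of the components of $C-q_1$ that contain $z$ and the rest of the path, respectively.
By the choice of the path,
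\begin{equation}\label{eq:max}
\text{a path of $S$ that starts at $q_1$ and avoids $T$ has at most one bridge.}
\end{equation}
In particular, no bridge lies inside $Z$.
Put $Z'=Z\setminus\{z\}$ and $X=Z\cup\{q_1\}\cup T$.
Since $S$ is a 2-edge-cover, we have $|T|\ge2$, and each side of any bridge has at least three vertices.
In particular, $|Z'|\ge2$.

We call the components of $S-X$ \emph{parts}.
They are the components of $S$ other than $C$, and the components of $C-q_1$ other than those on $Z$ and $T$.
A \emph{link} is a path of $G$ that joins two distinct vertices of $X$, has no inner vertex in $X$, and intersects each part in a single subpath or not at all.
Its ends are said to be \emph{linked}.

Any path between two vertices of $X$ with no inner vertex in $X$ can be turned into a link: for each part in turn, reroute the path inside that part between its first and last visits.
Consequently, if two links meet a common part, then any two distinct vertices among their ends are linked.

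\begin{claim}\label{clm:link}
If $W\subseteq X$, $|W|\ge2$, and $|X\setminus W|\ge4$, then at least three vertices of $X\setminus W$ are linked to vertices of $W$.
\end{claim}

\begin{proof}
Apply~\eqref{eq:three} to the set of vertices reachable from $W$ in $G-(X\setminus W)$.
\end{proof}

A \emph{port} is a vertex of $\{q_1\}\cup T$ that is linked to a vertex of $Z'$.
By Claim~\ref{clm:link} with $W=Z'$, there are at least two ports.
A vertex of $T$ is \emph{far} unless it is joined to $z$ by a path consisting of at most three edges, all of them bridges.

\begin{definition}[good cycle]
A cycle $\Gamma$ of $G$ is \emph{good} if it consists of paths of $S[X]$ and of $k\ge1$ links, no two of which meet a common part, and if
\begin{enumerate}[label=G\arabic*.]
\item $\Gamma$ passes through $z$, $q_1$, a vertex of $Z'$, and a far vertex; and
\item at least $k-1$ bridges of $S$ inside $X$ are chords of $\Gamma$.
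\end{enumerate}
\end{definition}

\begin{claim}\label{clm:exists}
A good cycle can be found in polynomial time.
\end{claim}

\begin{proof}
We write $u\lk v$ for a link, $u\cdots v$ for a path of $S[X]$, and $z'$ for a suitable vertex of $Z'$.
All these paths can be found by graph search.

\smallskip\noindent\textbf{Case 1.} \emph{Some port $f$ is far.}
Then $z\cdots f\lk z'\cdots z$ is good.

\smallskip
Assume from now on that no port is far.
Then a link with a far end and a link with an end in $Z'$ never meet a common part.
Since $T$ contains a port, not all its vertices are far, so $T$ is attached to $q_1$ by a bridge $q_1q_2$.
The vertices of $T$ that are not far are $q_2$ and the members of
\[
Q=\{q\in T: q_2q\text{ is a bridge of }S\}.
\]
For $q\in Q$, let $F_q$ consist of the vertices other than $q$ on the $q$-side of the bridge $q_2q$.
Then $|F_q|\ge2$, and all vertices of $F_q$ are far.

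\smallskip\noindent\textbf{Case 2.} \emph{The vertex $q_1$ is a port, and $z$ is linked to a far vertex $f$.}
Then $z\lk f\cdots q_1\lk z'\cdots z$ is good, with chord $zq_1$.

\smallskip\noindent\textbf{Case 3.} \emph{For some $q\in Q$, the vertex $q_1$ is linked to a vertex $f\in F_q$, and there is a port $p\notin\{q_1,q\}$.}
Here $p\in\{q_2\}\cup Q$, so the path $f\cdots p$ passes through $q_2$.
Then $z\,q_1\lk f\cdots p\lk z'\cdots z$ is good, with chord $q_1q_2$.

\smallskip
Assume that neither Case~2 nor Case~3 applies, and consider any $q\in Q$.
There is a port other than $q$, so $z$ and $q_1$ are not both linked to vertices of $F_q$.
No vertex of $Z'$ is linked to a vertex of $F_q$.
By Claim~\ref{clm:link}, there is therefore a link $y_q\lk f_q$ with $y_q\in T\setminus(F_q\cup\{q\})$ and $f_q\in F_q$.
The path $q_1\cdots y_q\lk f_q\cdots q$ passes through $q_2$ and avoids the edge $q_2q$.

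\smallskip\noindent\textbf{Case 4.} \emph{Some $q\in Q$ is a port.}
Then $z\,q_1\cdots y_q\lk f_q\cdots q\lk z'\cdots z$ is good, with chord $q_2q$.

\smallskip\noindent\textbf{Case 5.} \emph{The ports are exactly $q_1$ and $q_2$.}
By Claim~\ref{clm:link} with $W=T\setminus\{q_2\}$, some $q\in T\setminus\{q_2\}$ is linked to $z$.
As Case~2 does not apply, no far vertex is linked to $z$, so $q\in Q$.
Consider
\[
z\cdots z'\lk q_1\cdots y_q\lk f_q\cdots q\lk z .
\]
No two of its three links meet a common part, because $f_q$ is linked to neither $z$ nor $z'$, and $q$ is not a port.
Hence it is a good cycle, with chords $zq_1$ and $q_2q$.
\end{proof}

\begin{claim}\label{clm:pay}
A good cycle $\Gamma$ yields an improvement of $S$.
\end{claim}

\begin{proof}
Suppose that the $k$ links of $\Gamma$ meet $h$ parts in total.
Then they have $k+h$ edges that do not lie inside a part, and all other edges of $\Gamma$ are already in $S$.
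Add $\Gamma$ to $S$, charging one unit for each of these $k+h$ edges, and let $B$ be the block containing $\Gamma$.
Each old block or bridge is either unchanged or absorbed by $B$.

By G1 and (B1), $B$ absorbs a block inside $Z$, whose credit it takes over.
It also contains a path of $S$ from $z$ to a far vertex.
So it absorbs four bridges or a block inside $\{q_1\}\cup T$, which releases one unit.
Deleting the chords in G2 saves $k-1$ further units.
It remains to recover one unit from each part $Y$ that $\Gamma$ meets.

\begin{itemize}
\item If $Y$ is a large component of $S$, it merges with $C$ and releases its component credit.

\item If $Y$ is a component of $C-q_1$, take a path of $S$ from $q_1$ to a vertex $y\in V(Y)\cap V(\Gamma)$.
By (B1), it lies in $B$.
If one of its edges is not a bridge of $S$, then $B$ absorbs a block inside $V(Y)\cup\{q_1\}$, which releases one unit.
Otherwise, by~\eqref{eq:max}, the path is a single bridge $q_1y$.
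Either this edge is on $\Gamma$, and we charged for it although it was already in $S$, or it is a chord of $\Gamma$, and we delete it.

\item If $Y$ is a small component, it releases at least $\frac54$ credits.
We only have to make sure that it does not remain a separate block.
If $\Gamma$ contains two vertices of $Y$, then $Y$ lies in $B$ by (B1).
Otherwise $\Gamma$ meets $Y$ in a single gate $u$.
By Lemma~\ref{lem:45}(a), a shortcut path joins $u$ to another gate $v$, which has a neighbor $x\notin V(Y)$.
Replace $E(Y)$ by this path and the edge $vx$; the number of edges does not change.
Since $Y$ is pendant, $x$ lies in the same large component of $S$ as the neighbors of $u$ on $\Gamma$.
So the new path from $u$ to $x$ can be continued inside that component until it reaches $\Gamma$, and by (B1) it becomes part of $B$.
\end{itemize}

We delete the chords last; by (B2), $B$ stays 2VC.
The result is a 2-edge-cover whose cost is at most $\cost(S)$.
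No component has been split, and the total number of blocks and bridges has decreased.
\end{proof}

Claims~\ref{clm:exists} and~\ref{clm:pay} complete the proof of Lemma~\ref{lem:merge}, and hence that of Theorem~\ref{thm:main}.

\section{Concluding Remarks}

We have derived the ratio $\frac{21}{16}$ for 2-VCSS from an ordinary triangle-free 2-edge-cover.
The term $\varepsilon$ in~\cite{JKN} arises because the gadget construction forbids only some of the triangles, a variant for which that paper has to use a PTAS.
Our proof does not need this variant, which is why $\varepsilon=0$ is allowed.

The argument does not reach the smaller ratios of~\cite{Ame,NT}.
With $\frac14$ of a credit per bridge, Inequality~\eqref{eq:goal} is tight for a 4-cycle that joins two large components, and for a 6-cycle that joins a large component to a small 6-cycle.
It would be interesting to know whether $\frac{13}{10}+\varepsilon$ has a proof of comparable length.

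\end{document}
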